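# Lévy-type processes with rough symbols: construction and the critical smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how regular the symbol $q(x,\xi)$ of a Lévy-type operator must be in $x$ for the martingale problem to be well-posed, with no assumption on the form of the jump kernel. If $\operatorname{Re}q$ lies between $|\xi|^\alpha$ and $|\xi|^\beta$, then any smoothness $s>\frac d2(1-\frac\alpha\beta)$, measured relative to $\operatorname{Re}q$, is enough. The solution is then strong Feller and has a transition density. The theorem allows variable order and a dominating drift, and for symbols with a well-defined order it reduces to a single balance condition.

The threshold is optimal for time-dependent symbols. For time-independent, uniformly elliptic symbols, an arbitrary Hölder exponent suffices exactly when $\alpha=\beta$, and the critical smoothness is $d/2$ when no growth is prescribed. In particular, in dimension $d\ge3$ a real, uniformly elliptic, Lipschitz symbol need not determine the process.

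## 1. Introduction

Many models of anomalous transport use a process that moves, near each point $x$, like a Lévy process whose characteristics depend on $x$. The data of such a model are collected in the *symbol* $q(x,\xi)$, the Lévy exponent attached to $x$. Continuity and boundedness of the coefficients produce some process with this symbol. The difficult question is whether there is only one.

Two kinds of answer are known. The first prescribes the shape of the jump kernel and then needs only Hölder continuity. A very general result of this kind is due to Knopova, Kulik and Schilling [17]. Their kernels are stable-like up to lower-order terms, with variable index and possibly singular jump directions, and their drift obeys a balance condition. The second kind goes back to Jacob [13] and Hoh [9]. It refers only to the symbol and admits arbitrary kernels, but it needs a number of $x$-derivatives that grows with the dimension.

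This raises two questions. Is the structure of the kernel needed in the first approach? Are the derivatives needed in the second? We show that the structure can be dropped and that the derivatives, in general, cannot. Both answers are governed by the number

$$\frac d2\Big(1-\frac\alpha\beta\Big),\tag{1.1}$$

where $\alpha$ and $\beta$ are the lower and upper growth exponents of $\operatorname{Re}q$.

Here is the reason. The noise needs time at most $\lambda^{-\alpha}$ to damp oscillations of frequency $\lambda$. During this time it can travel a distance $\lambda^{-\alpha/\beta}$. A ball of this radius contains $n=\lambda^{d(1-\alpha/\beta)}$ cells of one wavelength. A kernel may direct all its jumps into a random-looking set of cells, and this changes its Fourier transform by a relative amount of only about $n^{-1/2}$. Smoothness of order $s$ allows changes of relative size $\lambda^{-s}$ over one wavelength. If $\lambda^{-s}\gg n^{-1/2}$, the kernel can therefore read information from one scale and write it to a coarser one. A choice made at infinitely small scales then becomes macroscopic. If $\lambda^{-s}\ll n^{-1/2}$, we prove that uniqueness holds.

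Section 2 reviews earlier work, Section 3 states the results, and Section 4 gives examples. The uniqueness theorems are proved in Section 5 and the counterexamples in Section 6. Appendix A contains a probabilistic lemma.

**Notation.** Constants $c,C>0$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. For a signed measure $m$, $\|m\|$ is the total variation norm and $\hat m(\xi)=\int e^{i\xi\cdot x}m(dx)$. If $G(y)=\int e^{iy\cdot\zeta}G^\vee(\zeta)\,d\zeta$, we put $\|G\|_A=\|G^\vee\|_{L^1}$. For $s=k+\gamma$ with $k\in\mathbb N_0$ and $0<\gamma\le1$, $C^s$ is the Hölder space $C^{k,\gamma}$ with its usual norm. Thus $s=1$ means Lipschitz.

## 2. Related work

Uniqueness for variable order was first proved by Bass [1]; see also Jin [14]. In his survey [2], Bass asks for a uniqueness theorem for variable-order operators with simple hypotheses. For additive $\alpha$-stable noise with $\alpha<1$ and a $\gamma$-Hölder drift, Tanaka, Tsuchiya and Watanabe [23] found the balance condition $\alpha+\gamma>1$ and showed that uniqueness can fail if $\alpha+\gamma<1$. Kulik [21] treated the multidimensional case, and Zhao [24] the endpoint with a small seminorm. More general noises are considered in [5, 12, 17, 20]. All these results make assumptions on the jump kernel itself. Corollary 3.2 below contains the existence and uniqueness theorem of [17]. It does not contain the expansion of the density proved there, nor the Dini-type and endpoint refinements in [1, 14, 24].

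On the side of symbols, Hoh [9, 10] assumes that $q$ is real and comparable to a fixed Lévy exponent of polynomial growth, and he needs more than $d$ derivatives; see also [3]. His variable-order calculus [11] uses smooth symbols. Kühn [18] needs only Hölder continuity in $x$, but requires a holomorphic extension in $\xi$. Kallsen and Krühner [16] proved uniqueness for sufficiently differentiable elliptic symbols by a stability estimate for Fourier transforms. They also gave counterexamples with analytic but degenerate symbols. The counterexamples below are uniformly elliptic.

We use several known ideas.

- Time-dependent truncation of jumps and freezing along a flow come from [17, 21].
- The Fourier contraction is in the spirit of [16].
- Estimating a law one frequency band at a time by a short final step is related to Debussche and Fournier [6].
- The loss $\frac d2(1-\rho)$ is familiar from $L^\infty$ bounds for pseudo-differential operators of type $(\rho,\delta)$ [8].
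- Non-uniqueness through information arriving from infinity is reminiscent of Bramson and Kalikow [4].

## 3. Setting and main results

### 3.1. Preliminaries

A *symbol* is a function on $[0,\infty)\times\mathbb R^d\times\mathbb R^d$ of the form

$$q(t,x,\xi)=-ib\cdot\xi+\tfrac12\xi\cdot Q\xi+\int\big(1-e^{i\xi\cdot u}+i\xi\cdot u\,1_{\{|u|\le1\}}\big)N(t,x,du),$$

where $(b,Q,N)$ is a Lévy triplet depending on $(t,x)$. Its operator is

$$L_tf(x)=-\int e^{ix\cdot\xi}q(t,x,\xi)f^\vee(\xi)\,d\xi .$$

It extends to $C_b^2$ by the usual integro-differential formula. Throughout we assume:

**(C)** $q$ is continuous, and $\sup_{t,x}|q(t,x,\xi)|\to0$ as $\xi\to0$.

Both $\sqrt{|q|}$ and $\sqrt{\operatorname{Re}q}$ are subadditive in $\xi$. In particular, (C) gives $|q|\le C(1+|\xi|^2)$. We also use the standard bound

$$\operatorname{tr}Q+\int(|u|^2\wedge R^2)\,N(t,x,du)\le CR^2\sup_{|\eta|\le1/R}\operatorname{Re}q(t,x,\eta).\tag{3.1}$$

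A *solution from $(t_0,y)$* is a law on càdlàg paths such that $X_{t_0}=y$ and $f(X_t)-\int_{t_0}^tL_rf(X_r)\,dr$ is a martingale for every $f\in C_c^\infty$. The martingale problem is *well-posed* if there is exactly one solution from each $(t_0,y)$.

We need the following standard facts; see [7, Ch. 4], [10], [15, Ch. II, IX] and [19]. Time dependence is handled by adding $t$ as a coordinate.

**(F1)** Solutions exist. Each is a semimartingale with differential characteristics $(b,Q,N)$ and without fixed times of discontinuity. The probability of leaving $B(y,\rho)$ within time $h$ is at most $Ch\sup_{t,x}\sup_{|\xi|\le1/\rho}|q|$.

**(F2)** The conditional law of a solution after a bounded stopping time is almost surely a solution from the current time and position. Mixtures of solutions from one point are solutions.

**(F3)** Suppose that $q_n$ satisfy (C) uniformly, that $\sup|q_n-q|/(1+|\xi|^2)\to0$, and that the initial laws converge. Then the solutions for $q_n$ are tight, and all limit points are solutions for $q$.

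**(F4)** Uniqueness of the one-dimensional marginals from every starting point implies well-posedness. If near each point $q$ agrees with a symbol whose problem is well-posed, then the problem for $q$ is well-posed. The corresponding solutions then agree until they leave the neighbourhood.

### 3.2. Conditions and main results

Our conditions are local. We require that every point of $[0,\infty)\times\mathbb R^d$ has a neighbourhood $U$, and numbers $0<\alpha\le\beta\le2$, $s>0$, $\delta\ge0$ and $0<\kappa<\alpha/\beta$, such that the following hold uniformly for $(t,x)\in U$ and all large $|\xi|$.

**(E)** *Growth:* $\ c|\xi|^\alpha\le\operatorname{Re}q(t,x,\xi)\le C|\xi|^\beta$.

**(S)** *Smoothness:* on the ball $B(x,|\xi|^{-\kappa})$, the function $q(t,\cdot,\xi)-q(t,x,\xi)$ is a sum $q_0+q_1$ with

$$\|q_0\|_{C^s}\le C|\xi|^{\delta}\operatorname{Re}q(t,x,\xi),\qquad\|q_1\|_\infty\le C|\xi|^{\delta-s}\operatorname{Re}q(t,x,\xi).$$

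**(B)** *Balance:* $\ \delta<\frac\alpha\beta(s\wedge1)\ $ and $\ s>\delta+\frac d2\big(1-\frac\alpha\beta\big)$.

The functions $q_0$ and $q_1$ need not be symbols. The term $q_1$ means that no regularity is required below the wavelength $1/|\xi|$. The exponent $\delta$ makes room for variable order and for a drift of higher order than the noise. The basic case is $q_1=0$, $\delta=0$, in which (B) says that $s$ exceeds (1.1).

**Theorem 3.1 (Existence and uniqueness).** *Assume (C), (E), (S) and (B). Then the martingale problem is well-posed. For $t>t_0$, the law of $X_t$ has a density, and this law is continuous in total variation as a function of the starting position $y$. If $q$ does not depend on time, then $X$ is a Feller and strong Feller process whose generator extends $(L,C_c^\infty)$.*

When the symbol has an order, the hypotheses say only that it changes by a lower-order amount over one wavelength.

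**Corollary 3.2 (Balance condition).** *Let $q(x,\xi)$ satisfy (C), and suppose that*

$$\frac{\log\operatorname{Re}q(x,\xi)}{\log|\xi|}\longrightarrow\alpha(x)>0\qquad\text{as }|\xi|\to\infty,$$

*locally uniformly in $x$. Suppose that for each compact set $K$ there is $\epsilon>0$ such that, for all large $|\xi|$,*

$$|q(x,\xi)-q(y,\xi)|\le|\xi|^{\alpha(x)-\epsilon}\qquad\text{if }x\in K,\ |x-y|\le1/|\xi|.\tag{3.2}$$

*Then all conclusions of Theorem 3.1 hold.*

The next statement needs no growth assumption. It is a simple form of the argument of [16], included to match the counterexamples.

**Proposition 3.3.** *Let $q(x,\xi)$ satisfy (C), and let $\psi$ be a real Lévy exponent. Suppose that $\operatorname{Re}q\ge c\psi$ and $\|q(\cdot,\xi)\|_{C^s}\le C(1+\psi(\xi))$ for some $s>d/2$. Then the martingale problem is well-posed.*

**Theorem 3.4 (Non-uniqueness).** *Let $d\ge1$ and $s,\varepsilon>0$. In each case below there are a real symbol $q$, periodic in $x$ and satisfying (C), and a real symbol $\psi$ not depending on $x$, such that*

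$$\|q(t,\cdot,\xi)-\psi(t,\xi)\|_{C^s(\mathbb R^d)}\le\varepsilon\,\psi(t,\xi)\qquad\text{for all }t,\xi,\tag{3.3}$$

*and such that the martingale problem for $q$ has more than one solution from $(0,y)$, for all $y$ in a set of positive Lebesgue measure.*

a) *$0<\alpha<\beta\le2$ and $s<\frac d2\big(1-\frac\alpha\beta\big)$. Here $c|\xi|^\alpha\le\psi\le C|\xi|^\beta$ for $|\xi|\ge1$.*

b) *$0<\alpha<\beta<2$ and $s<\frac d2\big(1-\frac\alpha\beta\big)\frac{\alpha(2-\beta)}{\beta(2-\alpha)}$. Here $q$ and $\psi$ do not depend on time, the same bounds on $\psi$ hold, and uniqueness fails from every $y$.*

c) *$s<d/2$. Here $q$ and $\psi$ do not depend on time, and $\psi\asymp(\log\log|\xi|)^2$ for large $|\xi|$.*

Part a) shows that the threshold (1.1) in Theorem 3.1 is optimal. Part b) shows that, for time-independent symbols, an arbitrary Hölder exponent suffices if and only if $\alpha=\beta$. The ratio of the bound in b) to (1.1) tends to $1$ as $\beta\downarrow\alpha$. Part c) and Proposition 3.3 identify $d/2$ as the critical smoothness for general uniformly elliptic symbols.

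Two points remain open. We do not treat the critical values of $s$ themselves. For time-independent symbols with prescribed $\alpha<\beta$, we do not close the gap between b) and (1.1).

## 4. Examples

**Example 4.1 (Stable-like kernels).** Consider the model of [17], with index $\alpha(x)$, intensity $\lambda(x)$ and spherical kernel $\sigma(x,d\ell)$. The labels (M0)–(M2), (N1) and (B1) refer to that paper, and $\epsilon$ is a small positive number. Write

$$q(x,\xi)=-i\xi\cdot\tilde b(x)+\int\big(1-e^{i\xi\cdot u}+i\xi\cdot u\,1_{\{|u|\le1/|\xi|\}}\big)N(x,du).$$

By (N1), the residual kernel contributes $O(|\xi|^{\alpha(x)-\epsilon})$ to the integral. The stable part contributes

$$|\xi|^{\alpha(x)}\lambda(x)\int\Phi\big(\alpha(x),\ell\cdot\xi/|\xi|\big)\,\sigma(x,d\ell),$$

with a Hölder continuous function $\Phi$. Its real part is comparable to $|\xi|^{\alpha(x)}$ by (M0) and (M1), and it satisfies (3.2) by (M2).

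The vector $\tilde b(x)$ is the compensated drift $b_t(x)$ of [17] at $t=|\xi|^{-\alpha(x)}$. For $|x-y|\le1/|\xi|$ we have $\tilde b(y)=b_t(y)+O(|\xi|^{\alpha(x)-1-\epsilon})$. Condition (B1) gives the same bound for $b_t(x)-b_t(y)$ when $|x-y|\asymp1/|\xi|$, and hence, through a third point, for closer pairs. So Corollary 3.2 applies.

**Example 4.2 (Order reaching two).** Let $q=-ib(x)\cdot\xi+|\xi|^{\alpha(x)}$. Assume that $b$ is bounded and $\gamma$-Hölder, and that $\alpha$ is Hölder continuous with values in $[\alpha_{\min},2]$, where $\alpha_{\min}>0$. Then (3.2) holds if $\alpha(x)+\gamma>1$ for all $x$. By [23], the exponent $\alpha(x)-\epsilon$ in (3.2) cannot be replaced by $\alpha(x)+\epsilon$.

**Example 4.3 (Arbitrary symmetric noise).** Let $Z$ be a symmetric Lévy process with exponent $\psi(\xi)=|\xi|^{\alpha+o(1)}$, where $\alpha>0$. Consider $dX_t=b(X_t)\,dt+A(X_{t-})\,dZ_t$ with bounded coefficients. Let $A$ be invertible and Hölder continuous, and let $b\in C^\gamma$ with $\alpha+\gamma>1$. Subadditivity of $\sqrt\psi$ gives (3.2). No further property of the Lévy measure is used.

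**Example 4.4 (Hoh's class).** Let $q$ be real, $q\asymp\psi$, $\psi\ge c|\xi|^\alpha$ for $|\xi|\ge1$, and $\|q(\cdot,\xi)\|_{C^s}\le C(1+\psi(\xi))$. By Theorem 3.1, $s=d/2$ always suffices. In particular, Lipschitz continuity suffices for $d\le2$. Taking $\beta=2\alpha$ small in Theorem 3.4 b) shows that no $s<d/8$ suffices for the whole class. So Lipschitz continuity is not enough for $d\ge9$.

## 5. Proofs of the uniqueness results

### 5.1. A road map

Until Section 5.6 we assume that (E) and (S) hold for all $(t,x)$ with fixed constants. Write $\mu_t$ for the law of $X_t$. Let $\Theta(T)\le2$ be the supremum of $\|\mu_t^1-\mu_t^2\|$ over all starting points $(t_0,y)$, all pairs of solutions from $(t_0,y)$, and all $t\in[t_0,t_0+T]$. We shall show that $\Theta(T)=o(T)$. Since $\Theta$ is subadditive, this forces $\Theta=0$.

We estimate one frequency band at a time, in three steps.

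1. Long jumps are rare and are handled in total variation.
2. Without long jumps, the process stays in a thin tube around a curve.
3. In this tube, the Fourier transform of the law satisfies a contractive equation.

Only the last step uses smoothness beyond a Hölder bound.

We repeatedly use the following remark. Let $\pi^1,\pi^2$ be finite measures on starting points. Let $\mu_t^{i,\omega}$ be the marginals of solutions from $\omega$, with elapsed time at most $T$. Splitting off $\pi^1\wedge\pi^2$ gives

$$\Big\|\int\mu_t^{1,\omega}\pi^1(d\omega)-\int\mu_t^{2,\omega}\pi^2(d\omega)\Big\|\le\|\pi^1-\pi^2\|+\|\pi^1\wedge\pi^2\|\,\Theta(T).\tag{5.1}$$

With (F2), this yields $\Theta(T_1+T_2)\le\Theta(T_1)+\Theta(T_2)$. All estimates below are uniform in the starting time, which we denote by $0$.

Fix a radial $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$. Let $S_\lambda$ be the Fourier multiplier $\chi(\xi/\lambda)$, and put $\Delta_\lambda=S_{2\lambda}-S_\lambda$.

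Choose $\kappa<\kappa_1<\kappa_2<\alpha/\beta$ and $\alpha'\in(\kappa_2\beta,\alpha)$. For large $\lambda$ put

$$\rho=\lambda^{-\kappa_1},\qquad R=\lambda^{-\kappa_2},\qquad\tau=\lambda^{-\alpha'}.$$

These will be the radius of the tube, the truncation level, and the length of the time step. By (B), we can take $\kappa_1$ so close to $\alpha/\beta$ that, for some $\gamma>0$,

$$\max\big\{\tau R^{-\beta},\ \lambda^\delta\rho^{s\wedge1},\ \lambda^{\delta-s}(\rho\lambda)^{d/2}\big\}\le\lambda^{-2\gamma}.\tag{5.2}$$

Fix an integer $K>s/\gamma$ and put $\nu=\lambda/(4K)$. The symbol $O(\lambda^{-\infty})$ denotes a quantity bounded by $C_n\lambda^{-n}$ for every $n$.

### 5.2. Removing the long jumps

Put $J(t,x,du)=(1-\chi(u/R))N(t,x,du)$. By (3.1) and (E), its total mass is at most $CR^{-\beta}$. Define

$$L_t^Rf(x)=L_tf(x)-\int f(x+u)\,J(t,x,du)=L_t\big[\chi((\cdot-x)/R)f\big](x).$$

The two expressions give two formulas for the symbol of this operator:

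$$q^R(t,x,\xi)=q(t,x,\xi)+\int e^{i\xi\cdot u}J(t,x,du)=\int q(t,x,\xi+\eta)\,R^d\chi^\vee(R\eta)\,d\eta.\tag{5.3}$$

Since $R^{-\beta}=o(\lambda^\alpha)$, the first formula shows that

$$\operatorname{Re}q^R\ge\tfrac12\operatorname{Re}q\qquad\text{for }\lambda/4\le|\xi|\le4\lambda.\tag{5.4}$$

For a solution from $(0,y)$, set

$$D_t=\prod_{r\le t}\chi\Big(\frac{X_r-X_{r-}}R\Big),\qquad\bar\mu_t(f)=\mathbb E[D_tf(X_t)].$$

Only finitely many factors differ from $1$. By Itô's formula,

$$\bar\mu_t(f)=f(y)+\int_0^t\bar\mu_r(L_r^Rf)\,dr,\qquad f\in C_b^2.\tag{5.5}$$

**Lemma 5.1.** *For large $\lambda$ and $t\le\tau$ we have $\|\mu_t-\bar\mu_t\|\le C\lambda^{-\gamma}$. For two solutions from the same point,*

$$\sup_{r\le t}\|\bar\mu_r^1-\bar\mu_r^2\|\le2\Theta(t),\qquad\big\|(\mu_t^1-\mu_t^2)-(\bar\mu_t^1-\bar\mu_t^2)\big\|\le C\lambda^{-\gamma}\Theta(t).$$

*Proof.* We have

$$1-D_t=\sum_{r\le t}D_{r-}\Big(1-\chi\Big(\frac{X_r-X_{r-}}R\Big)\Big).$$

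The sum runs over the successive times of jumps longer than $R/2$, and these are stopping times. Condition at each of them and disintegrate with respect to $(r,X_r)$. By (F2),

$$\mu_t-\bar\mu_t=\int\mu_t^{r,z}\,\pi(dr,dz),$$

where $\mu^{r,z}_t$ is a marginal of a solution from $(r,z)$. The compensation formula identifies the mixing measure:

$$\int F\,d\pi=\int_0^t\!\!\iint F(r,x+u)\,J(r,x,du)\,\bar\mu_r(dx)\,dr.$$

Hence $\|\pi\|\le C\tau R^{-\beta}\le C\lambda^{-\gamma}$, which is the first claim.

Let $M=\sup_{r\le t}\|\bar\mu_r^1-\bar\mu_r^2\|$. Then $\|\pi^1-\pi^2\|\le C\lambda^{-\gamma}M$. By (5.1), the last norm in the statement is at most $C\lambda^{-\gamma}(M+\Theta(t))$, and the same bound holds at earlier times. Therefore $M\le\Theta(t)+C\lambda^{-\gamma}(M+\Theta(t))$. For large $\lambda$, both remaining claims follow. ∎

### 5.3. The tube

**Lemma 5.2.** *There is a curve $(z_t)_{t\le\tau}$, depending on the starting point and on $\lambda$ but not on the solution, such that*

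$$\sup_{t\le\tau}\bar\mu_t\big(\mathbb R^d\setminus B(z_t,\rho)\big)=O(\lambda^{-\infty}).$$

*Proof.* The drift of the truncated operator is the bounded continuous field

$$b^R(t,x)=L_t\big[(\cdot-x)\chi((\cdot-x)/R)\big](x)=-R\int q(t,x,\eta/R)\,(u\chi)^\vee(\eta)\,d\eta.$$

Let $z_t$ be any solution of $\dot z_t=b^R(t,z_t)$ with $z_0=y$.

Since $\delta<s\wedge1$, conditions (S) and (E) give $|q(t,x,\eta)-q(t,x',\eta)|\le C|\eta|^\beta$ when $\eta$ is large and $|x-x'|\le1/|\eta|$. Subdividing a segment, we get

$$|q(t,x,\eta)-q(t,x',\eta)|\le C(1+|x-x'||\eta|)(1+|\eta|)^\beta$$

for all $x,x',\eta$. It follows that

$$|b^R(t,x)-b^R(t,x')|\le C(R+|x-x'|)R^{-\beta}.\tag{5.6}$$

For $n\in\mathbb N$ let $\varphi(t,x)=(1+|x-z_t|^2/R^2)^n$. Then $|\nabla\varphi|\le C_n\varphi/(R+|x-z_t|)$, and $|\nabla^2\varphi|\le C_nR^{-2}\varphi(t,x)$ on $B(x,R)$. Dropping the non-positive killing term,

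$$(\partial_t+L_t^R)\varphi\le\big(b^R(t,x)-\dot z_t\big)\cdot\nabla\varphi+\tfrac12\operatorname{tr}(Q\nabla^2\varphi)+\int\big(\varphi(x+u)-\varphi(x)-u\cdot\nabla\varphi\big)\chi(u/R)\,N(t,x,du).$$

By (5.6) and (3.1), the right side is at most $C_nR^{-\beta}\varphi$.

Apply Itô's formula to $D_t\varphi(t,X_t)$, stopped on leaving a large ball, and use Gronwall's and Fatou's lemmas. This gives $\bar\mu_t(\varphi(t,\cdot))\le\exp(C_n\tau R^{-\beta})\le C_n'$. So the mass outside $B(z_t,\rho)$ is at most $C_n'(R/\rho)^{2n}$. Finally, $R/\rho$ is a negative power of $\lambda$. ∎

### 5.4. The symbol inside the tube

**Lemma 5.3.** *Let $z\in\mathbb R^d$ and $\lambda/4\le|\xi|\le4\lambda$. Put $w=\operatorname{Re}q(t,z,\xi)$ and*

$$G(x)=\chi\Big(\frac{x-z}{2\rho}\Big)\big(q^R(t,x,\xi)-q^R(t,z,\xi)\big).$$

*Then, for large $\lambda$,*

$$\|S_\nu G\|_A\le C\lambda^{-\gamma}w,\qquad\|G-S_\nu G\|_\infty\le C\lambda^{\delta-s}w.\tag{5.7}$$

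*Proof.* We first prove (5.7) with $q$ in place of $q^R$, for $\lambda/8\le|\xi|\le8\lambda$. Write $\chi_\rho$ for the cut-off. Since $\kappa_1>\kappa$, condition (S) applies on its support. Let $P$ be the Taylor polynomial of $q_0$ at $z$ of the largest degree less than $s$. Then

$$G=\chi_\rho P+\chi_\rho(q_0-P)+\chi_\rho q_1.$$

*The first term.* We have $P(z)=q_0(z)=-q_1(z)$. After rescaling $B(z,2\rho)$ to the unit ball, each derivative of $\chi_\rho P$ is therefore $O(\lambda^\delta\rho^{s\wedge1}w)$. The norm $\|\cdot\|_A$ is invariant under rescaling, so $\|\chi_\rho P\|_A\le C\lambda^\delta\rho^{s\wedge1}w$. Since $\rho\nu$ grows like a positive power of $\lambda$, we also have $\|(1-S_\nu)(\chi_\rho P)\|_\infty=O(\lambda^{-\infty})w$.

*The second term.* Call it $E$. After the same rescaling, its $C^s$ norm is at most $C\lambda^\delta\rho^sw$. Hence $\|E-S_\nu E\|_\infty\le C\lambda^{\delta-s}w$ and $\|S_{1/\rho}E\|_A\le C\lambda^\delta\rho^sw$. For $1/\rho\le\ell\le\lambda$, the Cauchy–Schwarz inequality and Plancherel's theorem give

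$$\|\Delta_\ell E\|_A\le C\ell^{d/2}\|\Delta_\ell E\|_{L^2}\le C\lambda^\delta\ell^{-s}(\rho\ell)^{d/2}w.$$

The right side is monotone in $\ell$. Summing over dyadic values of $\ell$,

$$\|S_\nu E\|_A\le C\lambda^\delta\big(\rho^s+\lambda^{-s}(\rho\lambda)^{d/2}\big)w\log\lambda.$$

*The third term.* It is bounded by $C\lambda^{\delta-s}w$ and supported in $B(z,2\rho)$. So $\|S_\nu(\chi_\rho q_1)\|_A\le C\lambda^{\delta-s}(\rho\lambda)^{d/2}w$.

Together with (5.2), these bounds prove (5.7) for $q$.

To pass to $q^R$, average using the second formula in (5.3). The region $|\eta|>\lambda/8$ contributes $O(\lambda^{-\infty})$ to both norms, because $\chi^\vee$ decays rapidly and $R\lambda$ is a positive power of $\lambda$. For $|\eta|\le\lambda/8$, use the bounds just proved and

$$\int\operatorname{Re}q(t,z,\xi+\eta)\,R^d|\chi^\vee(R\eta)|\,d\eta\le C(w+R^{-\beta})\le Cw.$$

Here the first inequality follows from subadditivity and (E). ∎

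### 5.5. The contraction

**Lemma 5.4.** *For large $\lambda$, every solution satisfies*

$$\|\Delta_\lambda\mu_\tau\|\le C\lambda^{-\gamma}.\tag{5.8}$$

*For two solutions from the same point and $t\le\tau$,*

$$\|\Delta_\lambda(\mu_t^1-\mu_t^2)\|\le C\lambda^{-\gamma}\Theta(t)+O(\lambda^{-\infty}).\tag{5.9}$$

*Proof.* For (5.8), take $t=\tau$ and $m_r=\bar\mu_r$. For (5.9), take $m_r=\bar\mu_r^1-\bar\mu_r^2$. In both cases put $M=\sup_{r\le t}\|m_r\|$. By Lemma 5.1, it suffices to show

$$\|\Delta_\lambda m_t\|\le C\lambda^{-\gamma}M+O(\lambda^{-\infty}).\tag{5.10}$$

Let $\lambda/4\le|\xi|\le4\lambda$. Let $G_r$ and $w_r$ be as in Lemma 5.3, at time $r$ and with $z=z_r$. By (5.5) and Lemma 5.2, for almost every $r$,

$$\partial_r\hat m_r(\xi)=-q^R(r,z_r,\xi)\,\hat m_r(\xi)-\int e^{i\xi\cdot x}G_r(x)\,m_r(dx)+O(\lambda^{-\infty}).$$

The spectrum of $S_\nu G_r$ lies in $B(0,\nu)$. By (5.7), the integral is therefore bounded in modulus by

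$$Cw_r\Big(\lambda^{-\gamma}\sup_{|\xi'-\xi|\le\nu}|\hat m_r(\xi')|+\lambda^{\delta-s}M\Big).\tag{5.11}$$

For $0\le l\le K$, put $t_l=l\tau/K$ in the first case and $t_l=0$ in the second. Define

$$A_l=\sup\Big\{|\hat m_r(\xi)|:\ t_l\le r\le t,\ \ \tfrac\lambda2-(K-l)\nu\le|\xi|\le2\lambda+(K-l)\nu\Big\}.$$

Solve the differential equation from time $t_l$. By (5.4), the damping rate is at least $w_r/2$, and

$$\int_{t_l}^rw_v\exp\Big(-\frac12\int_v^rw_{v'}\,dv'\Big)dv\le2.$$

In the first case, the initial term is at most $\exp(-c\lambda^\alpha\tau/K)=O(\lambda^{-\infty})$ for $r\ge t_{l+1}$. In the second case it vanishes. Hence (5.11) gives

$$A_{l+1}\le C\lambda^{-\gamma}A_l+C\lambda^{\delta-s}M+O(\lambda^{-\infty}).$$

Since $A_0\le M$ and $K\gamma>s$, we obtain $A_K\le C\lambda^{\delta-s}M+O(\lambda^{-\infty})$.

Outside $B(z_t,2\rho)$, the $L^1$ norm of $\Delta_\lambda m_t$ is $O(\lambda^{-\infty})$. This follows from Lemma 5.2 and the rapid decay of the kernel of $\Delta_\lambda$. Inside this ball, the $L^1$ norm is at most

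$$C\rho^{d/2}\|\Delta_\lambda m_t\|_{L^2}\le C(\rho\lambda)^{d/2}A_K.$$

Now (5.2) yields (5.10). ∎

*Proof of Theorem 3.1 under global assumptions.* Let $m_t=\mu_t^1-\mu_t^2$ with $t\le T$. We claim that, for all large $\lambda$,

$$\|\Delta_\lambda m_t\|\le C\lambda^{-\gamma}\Theta(T)+C\lambda^{-4}.\tag{5.12}$$

For $t\le\tau$ this is (5.9). For $t>\tau$, condition both solutions on their positions at time $t-\tau$. On the common part of the two laws at that time, apply (5.9). The remaining parts have total mass at most $\Theta(T)$, and to them we apply (5.8). This proves the claim.

For low frequencies, note that $\|L_rS_{\lambda_0}f\|_\infty\le C\lambda_0^2\|f\|_\infty$ for $\lambda_0\ge1$. The martingale property gives

$$\|S_{\lambda_0}m_t\|\le CT\lambda_0^2\,\Theta(T).$$

Take $\lambda_0=cT^{-1/2}$ with $c$ small, and sum (5.12) over $\lambda=2^k\lambda_0$, $k\ge0$. For small $T$ we find

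$$\Theta(T)\le\tfrac12\Theta(T)+CT^2.$$

By subadditivity, $\Theta(T)\le n\Theta(T/n)\le CT^2/n\to0$ for every $T$. So the problem is well-posed, by (F1) and (F4).

Conditioning at time $t-\tau$ and using (5.8) gives $\|\Delta_\lambda\mu_t\|\le C\lambda^{-\gamma}$ whenever $\lambda$ is large and $\lambda^{-\alpha'}\le t$. Hence $S_\lambda\mu_t\to\mu_t$ in total variation, uniformly in $y$. In particular, $\mu_t$ has a density. By (F3) and uniqueness, $\mu_t$ is weakly continuous in $y$. So each $S_\lambda\mu_t$ is continuous in $y$ with values in $L^1$, and the same is then true of $\mu_t$. ∎

### 5.6. Localization and the remaining statements

*Proof of Theorem 3.1.* Fix a point $(t_*,x_*)$ with its neighbourhood $U$. Choose a continuous map $\Phi_0$ of $[0,\infty)$ and a smooth $1$-Lipschitz map $\Phi$ of $\mathbb R^d$ with bounded derivatives. Choose them equal to the identity near $t_*$ and $x_*$, and with the product of their ranges inside $U$. The symbol $q(\Phi_0(t),\Phi(x),\xi)$ satisfies the global assumptions and agrees with $q$ near $(t_*,x_*)$. By (F4), the problem for $q$ is well-posed.

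Cover space-time by countably many such neighbourhoods. For fixed $t$, the path is almost surely continuous at $t$. So it stays in one of the neighbourhoods during $[t-h,t]$ for some rational $h>0$. Conditioning at $t-h$ and comparing with the modified process shows that $X_t$ does not charge Lebesgue null sets.

For starting positions near $y$, the original and modified laws after a short time $h$ differ by at most $Ch$, by (F1). The distance between two laws cannot increase afterwards, by the Markov property. Letting the starting positions converge and then $h\to0$ proves continuity in total variation.

In the time-independent case this gives the strong Feller property. The exit estimate in (F1), together with (C), shows that the semigroup preserves the continuous functions vanishing at infinity and is strongly continuous on them. Finally, $Lf$ is such a function for $f\in C_c^\infty$, so the martingale property identifies the generator on $C_c^\infty$. ∎

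*Proof of Corollary 3.2.* The function $\alpha(\cdot)$ is continuous, being a locally uniform limit of continuous functions. Fix $x_*$, and take $\epsilon<1$ as in (3.2) for a compact neighbourhood of $x_*$. For small $\epsilon'>0$, condition (E) holds near $x_*$ with exponents $\alpha=\alpha(x_*)-\epsilon'$ and $\beta=2\wedge(\alpha(x_*)+\epsilon')$.

Let $q_0$ be the convolution of $q(\cdot,\xi)-q(x,\xi)$ with a mollifier of width $1/|\xi|$, and let $q_1$ be the remainder. By (3.2), if $\epsilon'$ is small,

$$|q_1|+|\xi|^{-1}|\nabla q_0|\le C|\xi|^{-\epsilon/2}\operatorname{Re}q(x,\xi).$$

Since also $q_0(x)=-q_1(x)$, condition (S) holds with $s=1$ and $\delta=1-\epsilon/2$. As $\epsilon'\to0$ we have $\alpha/\beta\to1$, so (B) holds too. ∎

*Proof of Proposition 3.3.* By (F4), it suffices to treat the symbol $q(x_*,\xi)+G_\xi(x)$ for small $\rho$, where

$$G_\xi(x)=\chi\Big(\frac{x-x_*}\rho\Big)\big(q(x,\xi)-q(x_*,\xi)\big).$$

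For $s>d/2$, compactly supported $C^s$ functions have integrable Fourier transforms (Bernstein's theorem). Rescaling gives $\|G_\xi\|_A\le C\rho^{s\wedge1}(1+\psi(\xi))$.

Let $m_t$ be the difference of the marginals of two solutions from one point, and put $A=\sup_{t\le1}\sup_\xi|\hat m_t(\xi)|$. For $t\le1$,

$$|\hat m_t(\xi)|\le C\rho^{s\wedge1}A\int_0^te^{-c(t-r)\psi(\xi)}(1+\psi(\xi))\,dr\le C\rho^{s\wedge1}A.$$

So $A=0$ for small $\rho$. We conclude by iterating in time. ∎

## 6. Proof of Theorem 3.4

### 6.1. Building blocks

Fix an even probability density $\phi\in C_c^\infty(B(0,1))$. Put $\phi_R=R^{-d}\phi(\cdot/R)$ and

$$\psi_R(\xi)=\int(1-\cos\xi\cdot u)\,\phi_R(u)\,du\asymp1\wedge R^2|\xi|^2.$$

We also write $\phi_R$ for the measure $\phi_R(u)\,du$. The next lemma provides sparse target sets that the symbol hardly sees. It is proved in Appendix A.

**Lemma 6.1.** *Let $\eta>0$. For every sufficiently small $r$ there are smooth $\mathbb Z^d$-periodic functions $g\ge0$ and $0\le f\le1$, with $f=1$ on $\{g>0\}$ and $|\nabla^lf|\le C_lr^{-l}$, such that the following holds. For $R\in[r,\frac18]$ put $e=r^{-3\eta}(r/R)^{d/2}$ and*

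$$W(x,\xi)=\int e^{i\xi\cdot u}\phi_R(u)\big(g(x+u)g(x-u)-1\big)\,du.$$

*Then $\phi_R*f\le Cr^\eta+e$, and $|\nabla_x^lW(x,\xi)|\le e\,r^{-l}$ for all $x,\xi$ and $0\le l\le d$.*

In each example we choose $\theta>1$, $\sigma\in(0,1)$ and $\eta>0$ with

$$\theta s+3\eta<\tfrac d2(1-\sigma).\tag{6.1}$$

Let $j_0$ be large. For $j\ge j_0$ put

$$r_j=\exp(-\theta^j),\qquad e_j=r_j^{\frac d2(1-\sigma)-3\eta},$$

and let $f_j,g_j$ be given by Lemma 6.1 with $r=r_j$. We say that $x$ *carries the mark $j$* if $f_j(x)=1$. In this section, $o(1)$ denotes a quantity that tends to $0$ as $j_0\to\infty$, uniformly in all other variables.

For $r_k^\sigma\le R\le\frac18$, define the symmetric kernel

$$\pi_{R,k}(x,du)=\phi_R(u)\,g_k(x+u)\,g_k(x-u)\,du.$$

It has two properties.

**(P1)** Its total mass differs from $1$ by at most $e_k$, and every jump lands on a point carrying the mark $k$.

**(P2)** Suppose that $|\nabla^lF|\le Cr_{k+1}^{-l}$ for $0\le l\le d$. Then the symbol of the signed kernel $F(x)(\pi_{R,k}-\phi_R)$ has $C^s$ norm in $x$ at most $Ce_kr_{k+1}^{-s}\psi_R(\xi)$.

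The first property is immediate from Lemma 6.1. For the second, the symbol equals $F(x)(W(x,0)-W(x,\xi))$. The function $\nabla_x^lW(x,\cdot)$ is even and has spectrum in $B(0,R)$. By Bernstein's inequality, its second derivatives are at most $CR^2e_kr_k^{-l}$. Hence

$$|\nabla_x^l(W(x,0)-W(x,\xi))|\le Ce_kr_k^{-l}\psi_R(\xi).$$

Leibniz' rule and interpolation give (P2). By (6.1), $e_kr_{k+1}^{-s}$ is a positive power of $r_k$.

Each example is a sum of kernels, which we call *levels*. Each level is a multiple of a convex combination of some $\phi_R$ and kernels $\pi_{R,k}$, with weights built from the $f_j$. We let $\psi$ be the symbol obtained by setting all $f_j=0$. Then (P2) gives (3.3) for large $j_0$.

We approximate $q$ by symbols $q_n^\pm$. To obtain them, delete the levels above $n$ and replace $f_j$ by $0$ for $j>n+1$. Then replace $f_{n+1}$ by $1$ for $q_n^+$, and by $0$ for $q_n^-$. The operators $L_n^\pm$ are bounded perturbations of Lévy generators, so their martingale problems are well-posed. In each example, (P2) and the convergence of the series defining $\psi$ show that (F3) applies. So limit points of either sequence are solutions for $q$.

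We need one more observation. Start the process for $q_n^-$ from the uniform law on the unit cube, and view it modulo $\mathbb Z^d$. A translation-invariant generator preserves this law. Suppose the kernel of $L_n^-$ differs from its version with all $f_j=0$ by at most $V(t,x)$ in total variation. Duhamel's formula gives

$$\|\operatorname{Law}(X_t)-\operatorname{Leb}\|\le2\int_0^t\!\int_{[0,1]^d}V(r,x)\,dx\,dr.\tag{6.2}$$

Also, by Lemma 6.1,

$$\int_{[0,1]^d}f_j\,dx\le Cr_j^\eta+e_j.\tag{6.3}$$

### 6.2. Proof of part a)

Decreasing $\beta$ slightly, we may assume $\beta<2$. Choose $\sigma>\alpha/\beta$ close to $\alpha/\beta$, and then $\theta$ close to $1$ and $\eta$ small, so that (6.1) holds and $\theta\alpha<\sigma\beta$.

Put $R_j=r_j^\sigma$, $\tau_j=2jR_j^\beta$ and $t_j=\sum_{k\ge j}\tau_k$. Let $a_j(t)$ be continuous and supported in $I_j=[t_{j+1},t_j]$, with $0\le a_j\le R_j^{-\beta}$ and $\int a_j\,dt=j$. Put $H_j=(1-f_j)(1-f_{j+1})$.

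Let $L_t$ be $-(-\Delta)^{\alpha/2}$ plus the jump operator with kernel

$$\sum_{j\ge j_0}a_j(t)\big[H_j\,\phi_{R_j}+(1-H_j)\,\pi_{R_j,j}\big].$$

Thus, during $I_j$, a jump of level $j$ from a point with mark $j$ or $j+1$ produces the mark $j$. Here

$$\psi(t,\xi)=|\xi|^\alpha+\sum_ja_j(t)\psi_{R_j}(\xi).$$

The required growth bounds hold because $R^{-\beta}\psi_R(\xi)\le C|\xi|^\beta$. Condition (C) holds because $R_j^{2-\beta}\to0$.

Consider $q_n^+$, with any starting position. Let $j_0\le j\le n$ and $h_j=1-f_j$. Both $v=H_j$ and $v=h_j$ take values in $[0,1]$ and vanish on points with mark $j$. They also satisfy $|(-\Delta)^{\alpha/2}v|\le Cr_{j+1}^{-\alpha}$. By (P1), on $I_j$,

$$L_n^+v\le Cr_{j+1}^{-\alpha}+a_j(t)\,(H_j-v+e_j).$$

Put $\epsilon_j=C\tau_jr_{j+1}^{-\alpha}+je_j$. Taking $v=H_j$ and using $H_j\le h_{j+1}$ gives

$$\sup_{t\in I_j}\mathbb EH_j(X_t)\le\mathbb Eh_{j+1}(X_{t_{j+1}})+\epsilon_j.$$

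Taking $v=h_j$ and integrating the differential inequality then gives

$$\mathbb Eh_j(X_{t_j})\le\mathbb Eh_{j+1}(X_{t_{j+1}})+2\epsilon_j+\exp(-j).$$

We have $h_{n+1}=0$ and $\tau_jr_{j+1}^{-\alpha}=2jr_j^{\sigma\beta-\theta\alpha}$. Summing over $j$ yields $\mathbb Ef_{j_0}(X_{t_{j_0}})\ge1-o(1)$.

For $q_n^-$ with uniform initial law, use (6.2) with $V=C\sum_ja_j(t)(f_j+f_{j+1})$. By (6.3), $\mathbb Ef_{j_0}(X_{t_{j_0}})=o(1)$.

Fix $j_0$ large and let $n\to\infty$ along subsequences. From every starting position we obtain a solution with $\mathbb Ef_{j_0}(X_{t_{j_0}})\ge\frac34$. We also obtain a solution with uniform initial law for which this expectation is at most $\frac14$. Disintegrating the latter over $X_0$ gives a second solution from a set of positions of positive measure. ∎

### 6.3. Proof of part b)

Take $\theta=\frac{\beta(2-\alpha)}{\alpha(2-\beta)}$. By the assumption on $s$, we can choose $\sigma\in(\alpha/\beta,1)$ and $\eta>0$ satisfying (6.1). Put $R_j=r_j^\sigma$ and $a_j=R_j^{-\beta}$, and define

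$$N(x,\cdot)=\sum_{j\ge j_0}a_j\big[(1-f_{j+1})\,\phi_{R_j}+f_{j+1}\,\pi_{R_j,j}\big].$$

Thus level $j$ copies the mark $j+1$ to the mark $j$.

Here $\psi=\sum_ja_j\psi_{R_j}$, and $\psi\le C|\xi|^\beta$ because the $R_j$ are lacunary. For the lower bound put $\xi_j=R_j^{-\beta/\alpha}$. The choice of $\theta$ gives

$$a_j=\xi_j^\alpha,\qquad a_{j+1}R_{j+1}^2=\xi_j^{\alpha-2}.\tag{6.4}$$

For $1/R_j\le|\xi|\le1/R_{j+1}$ we therefore have $\psi(\xi)\ge c\,\xi_j^\alpha(1+|\xi|^2/\xi_j^2)\ge c|\xi|^\alpha$.

We compute $L_n^\pm f_j$ for $j_0\le j\le n$, one group of levels at a time.

- By (P1) and Lemma 6.1, level $j$ contributes $a_j\big(f_{j+1}-f_j+O(r_j^\eta+e_j)\big)$.
- The levels below $j$ contribute $O(R_{j-1}^{-\beta})$.
- By symmetry of the kernels and (6.4), the levels above $j$ contribute at most $Ca_{j+1}R_{j+1}^2r_j^{-2}=Ca_jr_j^{2(\sigma\beta/\alpha-1)}$ in modulus.

After division by $a_j$, each error is bounded by a constant times a fixed positive power of $r_j$. So for $u=\sum_{j=j_0}^nf_j/a_j$ the main terms telescope:

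$$L_n^+u=1-f_{j_0}+o(1),\qquad L_n^-u=-f_{j_0}+o(1),\qquad\|u\|_\infty=o(1).$$

By the martingale property, $\mathbb E\int_0^1f_{j_0}(X_t)\,dt$ equals $1-o(1)$ for $q_n^+$ and $o(1)$ for $q_n^-$. This holds from every starting position. Fixing $j_0$ large and letting $n\to\infty$ produces two different solutions. ∎

### 6.4. Proof of part c)

Now long jumps will move marks at much finer scales. Choose $\theta$ close to $1$, an integer $M$ large, and $\eta$ small, so that (6.1) holds with $\sigma=\theta^{-M}$. Put $j_*=j_0+M$ and redefine $f_j=0$ for $j<j_*$. For $j\ge i\ge j_0$ set

$$H_{i,j}=\prod_{l=i}^j(1-f_l),\qquad F_{i,j}=f_j\prod_{l=i}^{j-1}(1-f_l),\qquad k(i,j)=\max\{j-1,\ i+M\}.$$

Let $a_{j_0}=j_0^2$ and $a_i=2i-1$ for $i>j_0$, so that $\sum_{i\le j}a_i=j^2$. Define

$$N(x,\cdot)=\sum_{i\ge j_0}a_i\Big[\Big(1-\sum_{j\ge i}F_{i,j}\Big)\phi_{r_i}+\sum_{j\ge i}F_{i,j}\,\pi_{r_i,k(i,j)}\Big].$$

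So level $i$ reads the coarsest mark $j\ge i$ and replaces it by the mark $k(i,j)$.

For $k=k(i,j)$ we have $r_i\ge r_k^\sigma$ and $j\le k+1$. For fixed $i$, each value of $k$ occurs at most $M+2$ times. Hence (P2) applies and gives (3.3), with

$$\psi=\sum_ia_i\psi_{r_i}\asymp(\log\log|\xi|)^2.$$

For $q_n^-$ with uniform initial law, use (6.2) with $V=C\sum_jj^2f_j$. By (6.3),

$$\mathbb E\int_0^1f_{j_*}(X_t)\,dt=o(1).\tag{6.5}$$

Now consider $q_n^+$. Put $H_j=\prod_{l\le j}(1-f_l)$. This sequence is non-increasing, and $H_{n+1}=0$. Fix $j_*\le j\le n$, and let $L^{(i)}$ be the part of $L_n^+$ coming from level $i$.

If $i>j$, then $|L^{(i)}H_j|\le Ca_ir_i/r_j$.

If $i\le j$, write $H_j=H_{i-1}H_{i,j}$. A jump of level $i$ changes the first factor by at most $Cr_i/r_{i-1}$. So

$$L^{(i)}H_j=H_{i-1}L^{(i)}H_{i,j}+O\big(a_ir_{i-1}^{\theta-1}\big).$$

There are two cases.

*Case $i\le j-M$.* For every $j'\in[i,j+1]$ we have $k(i,j')\in[i+M,j]$. By (P1), the corresponding jumps land where $H_{i,j}=0$. The remaining kernels have total weight $H_{i,j+1}$. Hence

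$$L^{(i)}H_{i,j}\le a_i\big(H_{i,j+1}-H_{i,j}+2e_{i+M}\big).$$

*Case $j-M<i\le j$.* Here $i>j_0$, so the total jump rate of level $i$ is at most $4j$. Hence $L^{(i)}H_{i,j}\le4j(1-H_{i,j})$.

Summing over $i$ gives

$$L_n^+H_j\le(j-M)^2(H_{j+1}-H_j)+4Mj\,(H_{j-M}-H_j)+o(1).$$

Put $u=\sum_{j=j_*}^n(j-M)^{-2}H_j$. Then $\|u\|_\infty=o(1)$. Since $\sum_j(H_{j-M}-H_j)\le M$,

$$L_n^+u\le-H_{j_*}+\frac{CM^2}{j_0}+o(1)=-(1-f_{j_*})+o(1).$$

Therefore $\mathbb E\int_0^1f_{j_*}(X_t)\,dt\ge1-o(1)$ from every starting position. Comparing with (6.5), we finish as in part a). ∎

## Appendix A. Proof of Lemma 6.1

Let $h=1/\lceil1/r\rceil\asymp r$ and $p=r^\eta$. Let $(\zeta_z)_{z\in h\mathbb Z^d}$ be a $\mathbb Z^d$-periodic family of Bernoulli variables with mean $p$, independent within one period.

Choose a smooth $\varphi\ge0$ supported in $[-1,1]^d$ with $\sum_{n\in\mathbb Z^d}\varphi(\cdot-n)=1$. Choose a smooth $0\le\tilde\varphi\le1$, equal to $1$ on $[-1,1]^d$ and supported in $[-2,2]^d$. Define

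$$g(x)=\frac1p\sum_z\zeta_z\,\varphi\Big(\frac{x-z}h\Big),\qquad f(x)=1-\prod_z\Big(1-\zeta_z\,\tilde\varphi\Big(\frac{x-z}h\Big)\Big).$$

For every realization, $f=1$ on $\{g>0\}$, $|\nabla^lf|\le C_lr^{-l}$ and $|\nabla^lg|\le C_lp^{-1}r^{-l}$. Moreover, $\mathbb Eg=1$ and $\mathbb Ef\le Cp$.

Fix $x$, $\xi$, $R$ and $l\le d$. For $Cr\le|u|\le\frac18$, the values of $g$ near $x+u$ and near $x-u$ are independent. Hence

$$|\mathbb E\nabla_x^lW|\le Cp^{-2}r^{-l}(r/R)^d,$$

which is at most $\frac14er^{-l}$ for small $r$.

The quantity $\nabla_x^lW$ depends on at most $C(R/r)^d$ of the independent variables. Changing one of them changes it by at most $Cp^{-2}r^{-l}(r/R)^d$. McDiarmid's inequality [22] states that if a real function $Y$ of independent variables changes by at most $c_i$ when the $i$-th variable is changed, then

$$\mathbb P(|Y-\mathbb EY|\ge a)\le2\exp\Big(-2a^2\Big/\sum_ic_i^2\Big).$$

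Applied to the real and imaginary parts of each component, it gives

$$\mathbb P\big(|\nabla_x^lW|>\tfrac12er^{-l}\big)\le C\exp(-cr^{-2\eta}).$$

The same argument gives this bound for the probability that $\phi_R*f(x)>\mathbb E(\phi_R*f)(x)+\frac12e$.

Consider the parameter set $x\in[0,1]^d$, $R\in[r,\frac18]$, $|\xi|\le r^{-d-1}$. On it, all these quantities and $e$ are Lipschitz, with constants bounded by a power of $1/r$, and $e\ge r^{d/2}$. So it suffices to check the bounds on a net whose cardinality is a power of $1/r$. For small $r$, a union bound shows that some realization satisfies them all.

Finally, let $|\xi|>r^{-d-1}$. One integration by parts in $u$ gives, for every realization,

$$|\nabla_x^lW|\le Cp^{-2}r^{-l-1}|\xi|^{-1}\le er^{-l}.\qquad∎$$
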